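\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Num}[Thm]{}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\claim}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title{\bf The phase spaces of minimal distal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let a group act minimally and distally on a compact space $X$. We show that $X$ is a manifold as soon as it is locally contractible. We also determine all metrizable continua which carry a minimal distal action, and all those which carry a minimal distal homeomorphism.
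\end{abstract}

\section{Introduction}

In 1963 H.~Furstenberg showed in \cite{Fu} that
{\em a simply connected compact metric space with more than one point carries no minimal distal homeomorphism.}
This raises the problem of finding the spaces which do carry such a homeomorphism, or a minimal distal action of some group. It is the distal case of Gottschalk's question which compacta are minimal sets \cite{Go}, and it was posed again by Shi \cite{Shi} and by Shi and Xu \cite{SX}. Bronstein \cite{Br} and Rees \cite{Rees} proved that a locally connected continuum \emph{of finite dimension} with such an action is a manifold. Without a bound on the dimension, a statement of this kind has been available for equicontinuous flows, that is, for coset spaces of compact groups. There it is Szenthe's version of Hilbert's 5th problem, which says that a locally contractible coset space is a manifold \cite{Sz,AD,HK}. We extend this theorem to all minimal distal flows, and we solve the problem above for metrizable continua. Earlier work is discussed further in Section~\ref{History}.

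If a compact Lie group $G$ acts freely on a compact space $P$ and $H\subseteq G$ is a closed subgroup, we call $P/H\to P/G$ a \emph{homogeneous bundle}. We call it a \emph{Lie extension} if in addition $P$ is a minimal flow and $G$ acts by flow automorphisms.

\medskip\noindent
\textbf{Theorem A}
{\em Let $X$ be a minimal distal flow in which some nonempty open set can be contracted within $X$ to a point. Then the flow arises from the one-point flow by finitely many Lie extensions. In particular, $X$ is a closed manifold.}

\medskip\noindent
Nothing is assumed here about the acting group, or about the dimension or the metrizability of $X$. Thus no infinite dimensional compact ANR carries a minimal distal action. The next theorem needs no local hypothesis.

\medskip\noindent
\textbf{Theorem B}
{\em Let $X$ be a metrizable continuum with more than one point. Then $X$ carries a minimal distal action of some group if and only if it is the projective limit of a sequence of homogeneous bundles
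\[
\cdots\to M_2\to M_1\to M_0=\{\mathrm{pt}\}.
\]
In this case the group can be taken to be free of rank $2$. The space $X$ carries a minimal distal homeomorphism if and only if it is such a limit and $\check H^1(X;\ZZ)\neq0$.}

\medskip\noindent
Our last result concerns arbitrary minimal flows. Let HS$(n)$ be the Hilbert--Smith statement that a second countable locally compact group which acts faithfully on a connected $n$-manifold is a Lie group. It holds for $n\leq3$, see \cite{Pa}, and a proof for all $n$ has been put forward in the preprint \cite{OAI}. We keep it as an explicit hypothesis, which is used only in case~(b) below.

\medskip\noindent
\textbf{Theorem C}
{\em Let $\pi:X\to Y$ be a distal factor map between minimal flows. Assume that \emph{(a)} $X$ and $Y$ are locally contractible, or that \emph{(b)} $X$ is a closed $n$-manifold and \emph{HS}$(n)$ holds. Then $\pi$ is a composite of finitely many Lie extensions, and hence a locally trivial bundle whose fibers are closed manifolds.}

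\medskip\noindent
In contrast to a coset space, a minimal distal flow need not be a projective limit of flows on manifolds. We get around this by forgetting the action and rearranging the transfinite Furstenberg tower, see Theorem~\ref{Approx}.

\medskip\noindent\textbf{Conventions and Terminology}
Spaces are Hausdorff, compact spaces are nonempty, and maps and actions are continuous. Manifolds are second countable and without boundary, but need not be connected. \emph{Fibration} means Hurewicz fibration, and $\dim$ is the covering dimension. A subset of $X$ is \emph{contractible in $X$} if its inclusion is null-homotopic. The space $X$ is \emph{locally contractible} if each neighborhood $O$ of a point contains a neighborhood of that point which is contractible in $O$. It is \emph{dominated} by a space $K$ if $\id_X$ factors up to homotopy through $K$. For compact $X$ we identify $\check H^1(X;\ZZ)$ with the group of homotopy classes of maps $X\to\Sph^1=\RR/\ZZ$. Compact groups act from the right, and $G^\circ$ is the identity component of $G$.

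A \emph{flow} is a compact space $X$ with a left action of a discrete group $T$. It is \emph{minimal} if all orbits are dense. A \emph{factor map} is an equivariant surjection of flows. It is \emph{distal} if for any two distinct points $x,x'$ in the same fiber, the orbit closure of $(x,x')$ in $X\times X$ misses the diagonal. The flow $X$ is distal if $X\to\{\mathrm{pt}\}$ is distal. In a distal flow every orbit closure is minimal \cite{El58}.

\section{Some homotopy theory of towers}

There is no acting group $T$ in this section.

\begin{Num}\label{Bundles}\textbf{Homogeneous bundles\ }
Let $P/H\to P/G$ be a homogeneous bundle. By Gleason's theorem \cite[II.5.8]{Bredon}, $P\to P/G$ is a locally trivial principal bundle. So $P/H\to P/G$ is locally trivial with fiber the closed manifold $G/H$, and it is a fibration \cite[2.7.14]{Sp}. If we embed $G$ in an orthogonal group, and the associated Euclidean vector bundle in a trivial one, we obtain an equivariant map from $P$ to a Stiefel manifold $V$. Hence $P$ is induced from $V\to V/G$ by a \emph{classifying map} into the closed smooth manifold $V/G$. Homotopic maps on a compact space induce isomorphic principal bundles \cite[Ch.~4]{Hu}. In particular, if $P/G$ is a smooth manifold, we may take $P$ to be a smooth principal bundle.
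\end{Num}

\begin{Num}\textbf{Towers\ }
A \emph{tower of length $\eta$} is a projective system $(X_\alpha)_{\alpha\leq\eta}$ of compact spaces, indexed by ordinals, in which each \emph{step} $X_{\alpha+1}\to X_\alpha$ is a homogeneous bundle, and $X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha$ for each limit ordinal $\lambda\leq\eta$. We also call the map $X_\eta\to X_0$, and any map isomorphic to it, a tower. A tower is \emph{finite} if $\eta$ is finite, and \emph{strict} if $H\neq G$ in every step.

A composite of towers is a tower. The pull-back of a tower along a map of compact spaces is a tower of the same length, whose steps have the same fibers. We call $X$ a \emph{tower space} if $X\to\{\mathrm{pt}\}$ is a tower, and a \emph{tower manifold} if this tower can be chosen finite. By \ref{Bundles}, a tower manifold is a closed manifold which admits a smooth structure.
\end{Num}

\begin{Lem}\label{Fibration}
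Every tower is a surjective fibration. A finite tower is locally trivial, and its fibers are tower manifolds.
\end{Lem}
\begin{proof}
A point of $X_0$, or a homotopy in $X_0$ with a given initial lift to $X_\eta$, is lifted to the $X_\alpha$ by transfinite recursion. At successors we use \ref{Bundles}, and at limits we take the limit of the earlier lifts.

For the second claim suppose inductively that $X_i$ has the form $U\times N$ over a compact neighborhood $U$ of $b\in X_0$. Let $f:U\times N\to V/G$ classify the next step. If $U$ is small, then $f$ is uniformly close, and hence homotopic, to $(u,x)\mapsto f(b,x)$. So $X_{i+1}$ is also a product over $U$.
\end{proof}

Let $\cU$ be an open cover of a compact space $X$. A surjection $q:X\to Y$ is a \emph{$\cU$-map} if each fiber lies in a member of $\cU$. The sets $Y\setminus q(X\setminus U)$, for $U\in\cU$, then form an open cover of $Y$ whose preimage refines $\cU$. Consequently $\dim X\leq d$ if for every $\cU$ there is a $\cU$-map onto a space of dimension at most $d$.

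\begin{Lem}\label{Factor}
Let $X$ and $K$ be compact, let $N\subseteq\RR^k$ be a closed smooth manifold, let $f:X\times K\to N$ be a map, and let $\varepsilon>0$. Then $X$ has an open cover $\cU$ such that for every $\cU$-map $q:X\to Y$ there is a map $g:Y\times K\to N$ with $|g(q(x),s)-f(x,s)|<\varepsilon$ for all $x$ and $s$.
\end{Lem}
\begin{proof}
Let $\rho$ be a neighborhood retraction onto $N$. Choose $\delta>0$ such that $\rho(z)$ is defined and $|\rho(z)-n|<\varepsilon$ whenever $n\in N$ and $|z-n|<\delta$. By compactness there is a cover $\cU$ by nonempty open sets $U_1,\ldots,U_m$ such that $|f(x,s)-f(x',s)|<\delta$ for $x,x'\in U_i$ and $s\in K$. Pick $x_i\in U_i$. Given $q$, let $(\varphi_i)$ be a partition of unity subordinate to the sets $Y\setminus q(X\setminus U_i)$. Since $\varphi_i(q(x))>0$ implies $x\in U_i$, we may put $g(y,s)=\rho\bigl(\sum_i\varphi_i(y)f(x_i,s)\bigr)$.
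\end{proof}

The next theorem replaces the approximation of a compact group by Lie groups. The space $E$ will usually not be a stage of the given tower.

\begin{Thm}[Approximation by finite towers]\label{Approx}
Let $p:X\to B$ be a tower of length $\eta$ and let $\cU$ be an open cover of $X$. Then $p$ factors as
\[
X\xrightarrow{\ q\ }E\xrightarrow{\ r\ }B,
\]
where $r$ is a finite tower, and $q$ is a $\cU$-map and a tower of length at most $\eta$.
\end{Thm}
\begin{proof}
We use induction on $\eta$, for all $p$ and $\cU$ at once. For $\eta=0$ we put $E=B$.

Let $\eta=\alpha+1$, and let $f:X_\alpha\to V/G$ classify the last step $X=P/H\to X_\alpha$. By Lemma~\ref{Factor} and the induction hypothesis, $X_\alpha\to B$ factors into a tower $q_1:X_\alpha\to E_1$ of length at most $\alpha$ and a finite tower $E_1\to B$, in such a way that $f\simeq g\circ q_1$ for some map $g:E_1\to V/G$. Let $E_2\to E_1$ be the pull-back of $V/H\to V/G$ along $g$. By \ref{Bundles} there is an isomorphism
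\[
X\cong X_\alpha\times_{E_1}E_2
\]
over $X_\alpha$. The resulting map $X\to E_2$ is a pull-back of $q_1$. It is therefore a tower of length at most $\alpha$, and we may apply the induction hypothesis a second time, to this tower and to $\cU$. This yields $X\to E\to E_2$, and we let $r$ be the composite $E\to E_2\to E_1\to B$.

Let $\eta$ be a limit ordinal. By compactness there are $\alpha<\eta$ and an open cover $\cV$ of $X_\alpha$ whose preimage in $X$ refines $\cU$. The induction hypothesis gives $X_\alpha\to E\to B$, where the first map is a $\cV$-map and a tower of length $\beta\leq\alpha$. Write $\eta=\alpha+\gamma$. Then $X\to X_\alpha\to E$ is a $\cU$-map and a tower of length $\beta+\gamma\leq\eta$.
\end{proof}

\begin{Cor}\label{Sequence}
If $X\to B$ is a tower and $X$ is metrizable, then $X$ is the projective limit of a sequence of homogeneous bundles $\cdots\to M_1\to M_0=B$.
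\end{Cor}
\begin{proof}
Put $E_0=B$. Recursively, factor the tower $X\to E_{j-1}$ into a tower $X\to E_j$ with fibers of diameter less than $1/j$ and a finite tower $E_j\to E_{j-1}$. Then $X\to\varprojlim E_j$ is a continuous bijection.
\end{proof}

Madison and Mostert \cite{Ma} proved that a self-map of a compact coset space which is homotopic to the identity is surjective. We need a version of this for towers. The first paragraph of the proof is the lifting argument of Hofmann and Kramer \cite[Lemma~2.1]{HK}.

\begin{Thm}[Irreducibility]\label{Irreducible}
Let $q:X\to M$ be a tower over a tower manifold $M$. Then every map homotopic to $q$ is surjective.
\end{Thm}
\begin{proof}
Consider first a finite tower $r:E\to M$. A homotopy from $r$ to $r'$ lifts to a homotopy from $\id_E$ to a map $\xi$ with $r'=r\circ\xi$. On each component of the closed manifold $E$, the map $\xi$ has degree $1$ modulo $2$. So $\xi$ and $r'$ are surjective.

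In the general case suppose that $h:X\times[0,1]\to M$ is a homotopy with $h_0=q$ such that $h_1$ omits a point $m$. Embed $M$ in some $\RR^k$. Choose $\varepsilon>0$ such that $h_1$ omits the $\varepsilon$-ball around $m$, and such that $\varepsilon$-close maps into $M$ are homotopic. By Lemma~\ref{Factor} and Theorem~\ref{Approx} we can write $q=r\circ q'$, with $r:E\to M$ a finite tower and $q'$ surjective, and find $g:E\times[0,1]\to M$ such that $g_t\circ q'$ is $\varepsilon$-close to $h_t$ for all $t$. Then $g_0$ is $\varepsilon$-close to $r$, and $g_1$ omits $m$. Since $r\simeq g_0\simeq g_1$, this contradicts the first paragraph.
\end{proof}

\begin{Cor}\label{Dimension}
Let $X$ be a tower space which is dominated by a compact space $K$. Then $\dim M\leq\dim K$ for every tower $q:X\to M$ over a tower manifold, and $\dim X\leq\dim K$.
\end{Cor}
\begin{proof}
We may assume that $d=\dim K$ is finite. Up to homotopy, every map $K\to M$ factors through the nerve of an open cover of order at most $d+1$, and hence maps into the $d$-skeleton of a triangulation of $M$. So $q$ is homotopic to a map into the $d$-skeleton, and Theorem~\ref{Irreducible} gives $\dim M\leq d$. By Theorem~\ref{Approx}, the maps $q$ include $\cU$-maps for every $\cU$. Hence $\dim X\leq d$.
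\end{proof}

\section{The proof of Theorem A}

As in \cite{HK}, a space $X$ is called \emph{piecewise contractible} if it is covered by open sets which are contractible in $X$. We first treat tower spaces with this property. The idea of the following lemma goes back to Spanier and Whitehead \cite{SW}.

\begin{Lem}\label{Dominated}
Let $q:X\to M$ be a fibration over a closed smooth manifold. If a fiber $F=q^{-1}(m)$ is compact and contractible in $X$, then $F$ is dominated by a finite CW complex.
\end{Lem}
\begin{proof}
Let $W$ be the space of pairs $(x,w)$, where $x\in X$ and $w$ is a path in $M$ from $m$ to $q(x)$. Since $q$ is a fibration, the map $j:F\to W$ given by constant paths is a homotopy equivalence. Let $f:F\times[0,1]\to X$ contract $F$ to a point $x_1$. Then
\[
(x,t)\longmapsto\bigl(f_t(x),\ s\mapsto q(f_{st}(x))\bigr)
\]
deforms $j$ into the subspace $\Lambda\subseteq W$ where $x=x_1$. Thus $\Lambda$ dominates $F$. Now $\Lambda$ is the space of paths from $m$ to $q(x_1)$, which is homotopy equivalent to a CW complex by Milnor's theorem \cite{Mi}. The image of the compact space $F$ in this complex lies in a finite subcomplex.
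\end{proof}

\begin{Thm}\label{Finite}
Let $X$ be a piecewise contractible tower space. Then every strict tower $X\to\{\mathrm{pt}\}$ is finite.
\end{Thm}
\begin{proof}
There are two steps.

\claim{Claim 1. The dimension of $X$ is finite.}
By Theorem~\ref{Approx} there is a tower $q:X\to M$ over a tower manifold whose fibers are contractible in $X$. A fiber $F=q^{-1}(m)$ is again a tower space. By Lemma~\ref{Dominated} and Corollary~\ref{Dimension}, $d=\dim F$ is finite.

Let $\cU$ be any open cover of $X$, and factor $q$ as $X\to E\to M$ according to Theorem~\ref{Approx}. The fiber $N$ of $E\to M$ over $m$ is a tower manifold, and $X\to E$ restricts to a tower $F\to N$. Corollary~\ref{Dimension}, with $K=F$, shows that $\dim N\leq d$. Hence
\[
\dim E=\dim M+\dim N\leq\dim M+d.
\]
This bound does not depend on $\cU$, so $\dim X\leq\dim M+d$.

\claim{Claim 2. A strict tower $(X_\alpha)_{\alpha\leq\eta}$ with $X_0=\{\mathrm{pt}\}$ and $X_\eta=X$ is finite.}
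Suppose that $\eta\geq\omega$. For finite $i$ we have $\dim X_i\leq\dim X$ by Corollary~\ref{Dimension}. So there is an $n$ such that $X_{i+1}\to X_i$ is a finite covering with at least two sheets for all finite $i\geq n$. The fiber $C$ of $X_\omega\to X_n$ over a point $b$ is then uncountable. If a path in $X_\omega$ joins $c\in C$ to $c'\in C$, then every coordinate of $c'$ is determined by $c$ and by the class of the projected loop in the countable group $\pi_1(X_n,b)$. Thus $X_\omega$ has uncountably many path components. But $X$ maps onto $X_\omega$, and $X$ is covered by finitely many sets each of which lies in one path component. This is impossible.
\end{proof}

We use the structure theorem for distal extensions in the following form.

\begin{Thm}[Furstenberg, Ellis, McMahon--Wu]\label{Structure}
Let $\pi:X\to Y$ be a distal factor map between minimal flows which is not injective. Then there are a minimal flow $Z$, a compact group $K$ acting freely on $Z$ by flow automorphisms, and a closed subgroup $L\neq K$, such that $\pi$ is a composite of factor maps $X\to Z/L\to Z/K\cong Y$.
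\end{Thm}
\begin{proof}
The map $\pi$ factors through an equicontinuous extension $Y'\to Y$ which is not injective. See \cite{Fu,El78}, and \cite{MW,dV} for the version without countability assumptions. Every equicontinuous extension of minimal flows has the form $Z/L\to Z/K$, see \cite[Ch.~14]{Au}.
\end{proof}

\begin{Lem}\label{LieTower}
Every distal factor map $\pi:X\to Y$ between minimal flows is a strict tower of flows whose steps are Lie extensions.
\end{Lem}
\begin{proof}
Suppose that $\pi$ is not injective, and take $Z,K,L$ as in Theorem~\ref{Structure}. Let $k\in K\setminus L$. By the Peter--Weyl theorem there is a closed normal subgroup $N$ of $K$, disjoint from $Lk$, such that $G=K/N$ is a Lie group. Put $P=Z/N$ and $H=LN/N$. Then $H\neq G$, and $\pi$ factors through the Lie extension $P/H\to P/G\cong Y$.

The factor map $X\to P/H$ is again distal. So we may iterate, taking projective limits at limit ordinals. The corresponding equivalence relations on $X$ decrease strictly. Hence the process stops, and it does so only when it reaches $X$.
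\end{proof}

We can now prove Theorem~A, together with some equivalent conditions.

\begin{Thm}\label{ThmA}
For a minimal distal flow $X$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some nonempty open set is contractible in $X$.
\item[\rm(ii)] The flow arises from the one-point flow by finitely many Lie extensions.
\item[\rm(iii)] $X$ is a closed manifold which admits a smooth structure.
\item[\rm(iv)] $X$ is dominated by a CW complex.
\end{enumerate}
\end{Thm}
\begin{proof}
By minimality, the translates of a nonempty open set cover $X$. So (i) implies that $X$ is piecewise contractible, and (ii) follows from Lemma~\ref{LieTower} and Theorem~\ref{Finite}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Finally, let $K$ be a CW complex with maps $u:X\to K$ and $v:K\to X$ such that $v\circ u\simeq\id_X$. A point of $u(X)$ has an open neighborhood $W$ which is contractible in $K$, and then $u^{-1}(W)$ is contractible in $X$.
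\end{proof}

\begin{Cor}
A compact ANR which carries a minimal distal action is a closed manifold. Any two minimal distal flows with homotopy equivalent phase spaces have the same covering dimension.
\end{Cor}
\begin{proof}
A compact ANR satisfies (iv). The second statement follows from Lemma~\ref{LieTower} and Corollary~\ref{Dimension}.
\end{proof}

\section{A lifting result for minimal distal actions}

The construction of minimal skew products by Baire's theorem is due to Ellis \cite{El65}, see also Glasner and Weiss \cite{GW}. We need a variant for nontrivial bundles which can be iterated.

\begin{Thm}\label{Lifting}
Let $T$ be a free group with finite basis $t_1,\ldots,t_k$, acting minimally and distally on a connected closed manifold $B$ of positive dimension, with each $t_i$ isotopic to the identity. Let $E\to B$ be a homogeneous bundle with $E$ connected. Then the action lifts to a minimal distal action on $E$ in which each $t_i$ is isotopic to the identity.
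\end{Thm}
\begin{proof}
Write $E=P/H$ and $B=P/G$. In view of the factorization $P/H\to P/HG^\circ\to P/G$, it suffices to treat the case that $G/H$ is finite and the case that $G=HG^\circ$. By the homotopy invariance of principal bundles, an isotopy from $\id_B$ to $t_i$ lifts to a $G$-equivariant isotopy from $\id_P$ to a homeomorphism $a_i$ of $P$.

\claim{Claim 1. Any $G$-equivariant lifts of $t_1,\ldots,t_k$ to $P$ induce a distal action on $E$.}
Points in different fibers are kept apart because $B$ is distal. A $G$-invariant metric on $G/H$ defines a continuous $T$-invariant function on the closed set $E\times_BE$ which vanishes exactly on the diagonal. This takes care of points in the same fiber.

\claim{Claim 2. If $G/H$ is finite, the $a_i$ induce a minimal action on $E$.}
By Claim~1, $E$ is a disjoint union of minimal sets. Each of them maps onto $B$, so there are only finitely many. As $E$ is connected, there is just one.

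\medskip
From now on let $G=HG^\circ$, so that $G^\circ$ is transitive on $G/H$. Let $\cG$ be the group of $G$-equivariant homeomorphisms of $P$ over $\id_B$. Its elements have the form $\gamma(p)=p\,c_\gamma(p)$, where $c_\gamma:P\to G$ satisfies $c_\gamma(pg)=g^{-1}c_\gamma(p)g$, and $c_{\gamma\delta}=c_\gamma c_\delta$. Fix a bi-invariant metric on $G$. The uniform distance between the maps $c_\gamma$ is then a complete bi-invariant metric on $\cG$. Taking logarithms of maps close to $1$, we see that the path component $\cG_0$ of the identity is an open subgroup. Hence $\cG_0$ is complete.

For $\gamma=(\gamma_1,\ldots,\gamma_k)\in\cG_0^k$ we let $t_i$ act on $P$, and thus on $E$, by $a_i\gamma_i$. These maps are isotopic to the identity. For nonempty open sets $U,V\subseteq E$, let $\mathcal O(U,V)$ be the set of all $\gamma$ for which $tU\cap V\neq\emptyset$ for some $t\in T$. This is an open subset of $\cG_0^k$.

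\claim{Claim 3. The set $\mathcal O(U,V)$ is dense.}
Fix $\gamma$ and $\varepsilon>0$. Let $O$ be a convex symmetric neighborhood of $0$ in the Lie algebra of $G$ such that $\exp(O)$ lies in the $\varepsilon$-ball around $1$. There is an $\ell_0$ such that $\exp(O)^\ell=G^\circ$ for all $\ell\geq\ell_0$.

Choose $p_0\in P$ with $p_0H\in U$, and let $b_0$ be its image in $B$. Since $B$ is minimal and has no isolated points, the open image of $V$ in $B$ contains infinitely many points of $Tb_0$. One of them, say $b$, is not reached from $b_0$ by any word of length less than $\ell_0$. Let $t=s_\ell\cdots s_1$ be a shortest word in the $t_i^{\pm1}$ with $tb_0=b$. Using the action given by $\gamma$, put $p_j=s_jp_{j-1}$. The images $b_0,\ldots,b_\ell$ of these points in $B$ are pairwise distinct. Since $b_\ell=b$, there are $g_1,\ldots,g_\ell\in\exp(O)$ with $p_\ell g_\ell\cdots g_1H\in V$.

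We look for $\delta_1,\ldots,\delta_k\in\cG_0$ with
\[
\delta_i(p_{j-1})=p_{j-1}g_j\ \text{ if }s_j=t_i,
\qquad
\delta_i(p_j)=p_jg_j^{-1}\ \text{ if }s_j=t_i^{-1}.
\]
For fixed $i$ these conditions concern different fibers, because the $b_j$ are distinct and the word is reduced. A single condition $\delta(p)=p\exp\xi$, with $\xi\in O$, is met by putting
\[
\delta(\sigma(x)g)=\sigma(x)\exp(\varphi(x)\xi)\,g,
\]
where $\sigma$ is a local section through $p$, and $\varphi:B\to[0,1]$ has small support and the value $1$ at $pG$. Using disjoint supports, we find the $\delta_i$ within distance $\varepsilon$ of the identity. In the action given by $(\gamma_1\delta_1,\ldots,\gamma_k\delta_k)$, the letter $s_j$ sends $p_{j-1}$ to $p_jg_j$. So $t$ sends $p_0$ to $p_\ell g_\ell\cdots g_1$, and Claim~3 follows.

\medskip
By Baire's theorem some $\gamma$ lies in $\mathcal O(U,V)$ for all $U,V$ in a countable basis of $E$. The corresponding action on $E$ has a dense orbit. It is distal by Claim~1, and therefore minimal.
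\end{proof}

\section{The proof of Theorem B}

In order to apply Theorem~\ref{Lifting} to a single homeomorphism we need a tower which starts with a circle. The next two lemmas produce one from a cohomology class.

\begin{Lem}\label{Connected}
Let $M$ be a connected finite covering space of a connected tower manifold $M_n$. Then there is a finite tower $M\to\{\mathrm{pt}\}$ all of whose steps have connected fibers.
\end{Lem}
\begin{proof}
We use induction on the length $n$ of a tower $M_n\to\cdots\to M_0=\{\mathrm{pt}\}$. The case $n=0$ is trivial. Give the fiber $G/H$ of $M_n\to M_{n-1}$ an invariant Riemannian metric. Over a small ball $U\subseteq M_{n-1}$, the covering $M\to M_n$ has the form $U\times\Phi'\to U\times G/H$, for a finite Riemannian covering $\Phi'\to G/H$. Hence the space $B$ of components of the fibers of $M\to M_{n-1}$ is a connected finite covering space of $M_{n-1}$. Moreover, $M\to B$ is a locally trivial bundle whose fiber is a connected closed Riemannian manifold $\Phi$, and whose structure group is the compact Lie group of isometries of $\Phi$. The Killing fields on $G/H$ lift to $\Phi$ and span every tangent space, so this group is transitive. Thus $M\to B$ is a homogeneous bundle with connected fiber, and the induction hypothesis applies to $B$.
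\end{proof}

\begin{Lem}\label{Circle}
Let $X$ be a connected tower space. There is a tower $X\to\Sph^1$ if and only if $\check H^1(X;\ZZ)\neq0$.
\end{Lem}
\begin{proof}
A tower $X\to\Sph^1$ is not null-homotopic, by Theorem~\ref{Irreducible}. Conversely, by Lemma~\ref{Factor} and Theorem~\ref{Approx}, an essential map $X\to\Sph^1$ factors up to homotopy through a tower $X\to M$ over a connected tower manifold. So $H^1(M;\ZZ)\neq0$. Write $M\to\{\mathrm{pt}\}$ as in Lemma~\ref{Connected}. One of the steps
\[
E=P/H\longrightarrow B=P/G
\]
has $H^1(B;\ZZ)=0$ and $H^1(E;\ZZ)\neq0$. It suffices to find a tower $E\to\Sph^1$.

We take $P$ to be smooth. As $E$ is connected, $H$ permutes the components of $P$ transitively. Replacing $P$ by one component, and $G$ and $H$ by its stabilizers, we may assume that $P$ is connected. Since the fiber is connected, $G=HG^\circ$.

Let $\theta_0:E\to\RR/\ZZ$ be smooth and essential. We view it as an $H$-invariant map on $P$. The cohomology class of the closed $1$-form $d\theta_0$ on $P$ is fixed by $H$ and by $G^\circ$, and hence by $G$. So the $G$-average of $d\theta_0$ equals $d\theta_0+df$ for some smooth $f:P\to\RR$. After averaging $f$ over $H$ we may assume that it is $H$-invariant. Then $\theta=\theta_0+f$ is an essential map $E\to\RR/\ZZ$, and $d\theta$ is $G$-invariant on $P$. Since $P$ is connected,
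\[
\theta(pg)=\theta(p)+\chi(g)
\]
for a homomorphism $\chi:G\to\RR/\ZZ$ which vanishes on $H$. If $\chi$ were trivial, then $\theta$ would factor through $B$ and be null-homotopic. Hence the connected group $\chi(G)=\chi(G^\circ)$ is all of $\RR/\ZZ$, and $p\mapsto(pG,\theta(p))$ induces a homeomorphism $P/\ker\chi\cong B\times\Sph^1$. In
\[
E=P/H\longrightarrow P/\ker\chi\cong B\times\Sph^1\longrightarrow\Sph^1
\]
the first map is a homogeneous bundle, and the last is a pull-back of the tower $B\to\{\mathrm{pt}\}$.
\end{proof}

\begin{Thm}\label{ThmB}
Let $X$ be a metrizable continuum with more than one point, and let $T$ be a group.
\begin{enumerate}
\item[\rm(i)] Assume that $T$ maps onto a free group of rank $2$. Then $T$ can act minimally and distally on $X$ if and only if $X$ is a tower space.
\item[\rm(ii)] Assume that $T$ is finitely generated, maps onto $\ZZ$, and has no free subgroup of rank $2$. Then $T$ can act minimally and distally on $X$ if and only if $X$ is a tower space and $\check H^1(X;\ZZ)\neq0$.
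\end{enumerate}
\end{Thm}
\begin{proof}
A minimal distal flow is a tower space by Lemma~\ref{LieTower}. In case (ii) we add the argument of Shi \cite{Shi}. The first step of that tower is $G/H\to\{\mathrm{pt}\}$, where $T$ acts through a dense subgroup of the compact Lie group $G$. This subgroup is virtually solvable by the Tits alternative \cite{Ti}, so $G^\circ$ is a torus. Being connected and not a point, $G/H$ is then a torus of positive dimension. So there is a tower $X\to\Sph^1$, and $\check H^1(X;\ZZ)\neq0$.

For the converse in (i) we may assume that $T$ is free of rank $2$. By Corollary~\ref{Sequence}, $X$ is the limit of a sequence of homogeneous bundles $M_{j+1}\to M_j$ with $M_0$ a point. All $M_j$ are connected, and we may assume that $M_1=G/H$ has positive dimension. The group $G^\circ$ is transitive on $M_1$. Like every compact connected Lie group, it has a dense subgroup generated by two elements \cite{Aue}. This gives a minimal isometric action of $T$ on $M_1$ by maps isotopic to the identity. By Theorem~\ref{Lifting} it lifts successively to minimal distal actions on all $M_j$. A projective limit of minimal distal flows is minimal and distal.

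For the converse in (ii) we may assume that $T=\ZZ$. By Lemma~\ref{Circle} and Corollary~\ref{Sequence} we can arrange that $M_1=\Sph^1$. We start with an irrational rotation and lift it in the same way.
\end{proof}

Theorem~B follows from this, Lemma~\ref{LieTower} and Corollary~\ref{Sequence}. With Theorem~\ref{ThmA} we also obtain the answer to the question about manifolds in \cite{Shi}.

\begin{Cor}\label{Manifolds}
A connected closed manifold of positive dimension carries a minimal distal action if and only if it is a tower manifold. It carries a minimal distal homeomorphism if and only if, in addition, its first Betti number is positive.\qed
\end{Cor}

\section{The proof of Theorem C}

By Lemmas~\ref{LieTower} and \ref{Fibration}, we have to show in both cases that a strict tower $\pi:X\to Y$ is finite. Case (a) is contained in the following lemma.

\begin{Lem}
Let $\pi:X\to Y$ be a strict tower. If $X$ is locally contractible and some nonempty open set $U\subseteq Y$ is contractible in $Y$, then the tower is finite.
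\end{Lem}
\begin{proof}
Let $F$ be the fiber over a point of $U$. The fibration $\pi$ is fiber homotopy trivial over $U$ \cite[2.8.14]{Sp}. So there is a map $\rho:\pi^{-1}(U)\to F$ whose restriction to $F$ is homotopic to $\id_F$. Every point of $F$ has an open neighborhood $W$ in $X$ which is contractible in $\pi^{-1}(U)$. Applying $\rho$, we see that $W\cap F$ is contractible in $F$. Thus $F$ is piecewise contractible. The given tower restricts to a strict tower $F\to\{\mathrm{pt}\}$ of the same length, which is finite by Theorem~\ref{Finite}.
\end{proof}

In case (b) no group acting along the fibers is given in advance. We find one on a universal covering.

\begin{Lem}\label{Light}
Assume \emph{HS}$(n)$. Let $\pi:X\to Y$ be a strict tower whose steps are finite coverings. If $X\times\RR^k$ is an $n$-manifold for some $k\geq0$, then the tower is finite.
\end{Lem}
\begin{proof}
A connected subset of a fiber of $\pi$ maps to a single point in every stage, by transfinite induction. So the fibers are totally disconnected. It suffices to show that one fiber $C=\pi^{-1}(y)$ is finite.

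The space $X$ is locally contractible, so it has finitely many components, and they are open. Let $X'$ be a component which meets $C$, let $D\to X'$ be its universal covering, and let $\psi:D\to Y$ be the composite with $\pi$. Then $\psi$ is a fibration with totally disconnected fibers, and hence it has unique path lifting \cite[2.2.5]{Sp}. Fix a point $z_0$ in $\Phi=\psi^{-1}(y)$. The space $D$ is simply connected and locally path connected. By the lifting theorem \cite[2.4.5]{Sp}, for any two points in the same fiber of $\psi$ there is a unique map $g:D\to D$ with $\psi\circ g=\psi$ which sends the first to the second. These maps therefore form a group $\Gamma$ of homeomorphisms which is sharply transitive on $\Phi$. Let $g_z\in\Gamma$ be the element with $g_z(z_0)=z$.

We claim that $(z,x)\mapsto g_z(x)$ is continuous on $\Phi\times D$. Every point of $D$ has an open neighborhood $W$ with a homotopy $h:W\times[0,1]\to D$ from the constant map $z_0$ to the inclusion. The homotopy $(z,x,t)\mapsto\psi(h_t(x))$ on $\Phi\times W$ has a continuous lift to $D$ which starts at $(z,x)\mapsto z$. By unique path lifting this lift is $g_z(h_t(x))$. Putting $t=1$ proves the claim.

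Give $\Gamma$ the topology of $\Phi$. It is then second countable, locally compact and totally disconnected. Multiplication is continuous because $g_zg_w=g_{g_z(w)}$, and by Ellis' theorem \cite{El57} inversion is continuous as well. The group $\Gamma$ acts faithfully on the connected $n$-manifold $D\times\RR^k$. By HS$(n)$ it is a Lie group, and hence discrete. Since $\Phi$ covers $C\cap X'$, this compact set is finite.
\end{proof}

The following theorem settles case (b).

\begin{Thm}
Assume \emph{HS}$(n)$. Then every strict tower $X\to Y$ whose total space $X$ is a closed $n$-manifold is finite.
\end{Thm}
\begin{proof}
Let $d_\alpha$ be the dimension of the fiber of $X_{\alpha+1}\to X_\alpha$. Suppose that $X_\alpha$ contains an embedded $m$-cube. The next step is trivial over this cube, so $X_{\alpha+1}$ contains an $(m+d_\alpha)$-cube. By Lemma~\ref{Fibration}, an embedded cube lifts to all higher stages. As $X$ contains no $(n+1)$-cube, at most $n$ of the numbers $d_\alpha$ are positive.

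We now use induction on the number $r$ of positive $d_\alpha$, assuming only that some $X\times\RR^k$ is an $n$-manifold. The case $r=0$ is Lemma~\ref{Light}. For $r>0$ let $\beta$ be the largest index with $d_\beta>0$. By Lemma~\ref{Light} the tower $X\to X_{\beta+1}$ is finite, so it is a local homeomorphism. Hence $X_{\beta+1}\times\RR^k$ is an $n$-manifold, and by local triviality so is $X_\beta\times\RR^{k+d_\beta}$. The tower $X_\beta\to Y$ is finite by the induction hypothesis.
\end{proof}

\section{A historical review}\label{History}

Furstenberg's obstruction \cite[Theorem~11.1]{Fu} was a first topological application of his structure theorem. Shi \cite{Shi} proved that $\check H^1(X;\ZZ)\neq0$ for minimal distal actions of finitely generated amenable groups on nondegenerate continua. Theorem~B shows that this is the only obstruction in passing from arbitrary groups to a single homeomorphism. Shi and Xu \cite{SX} ask, for a prescribed group $T$ and a prescribed compact metric space $X$, whether $T$ can act minimally and distally on $X$, and they study closed surfaces. Theorem~\ref{ThmB} answers this for all continua when $T$ is, for instance, free, an orientable surface group of positive genus, or infinite, finitely generated and nilpotent. We do not settle it for every group $T$, nor for disconnected spaces.

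The finite dimensional theory is due to Bronstein \cite[Theorem~3.17.10]{Br} and Rees \cite{Rees}; see also Zimmer \cite{Zi} for the connection with fiber bundles. The reduction to Lie groups in Lemma~\ref{LieTower}, Claim~2 of Theorem~\ref{Finite}, and the necessity of the bundle structure in Corollary~\ref{Manifolds} belong in substance to that theory. What is new in Theorem~A is that the dimension has to be finite.

The theorem on locally contractible coset spaces was stated by Szenthe \cite{Sz}. Complete proofs were given by Antonyan and Dobrowolski \cite{AD}, by George Michael, and by Hofmann and Kramer \cite{HK}, who also describe its history. The proof in \cite{HK} combines fibrations and irreducibility with the structure theory of compact groups. Transfinite towers of bundles were used for coset spaces by Skljarenko \cite{Sk}. A compact coset space is an equivariant limit of manifolds. By contrast, Beleznay and Foreman \cite{BF} showed that every countable ordinal occurs as the height of the Furstenberg tower of a minimal distal homeomorphism, whereas a limit of minimal distal flows on manifolds has height at most $\omega$. So Theorem~\ref{Approx} has no equivariant version.

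\medskip\noindent
\textbf{Examples.} The product $\prod_{n\geq1}\Sph^n$ is locally $k$-connected for every $k$, and it carries a minimal distal homeomorphism by Theorem~B. So local connectedness in all degrees cannot replace the hypothesis of Theorem~A. The product of a circle and the Hilbert cube is a compact ANR with a minimal homeomorphism \cite{GW}. So distality cannot be omitted either.

\end{document}
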